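\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\bHam}{\overline{\operatorname{Ham}}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\bCal}{\overline{\operatorname{Cal}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ab}{\mathrm{ab}}
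\newcommand{\hT}{\widehat{T}}

\title{The universal extension of helicity\\ by cutting and regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edtmair and Seyfaddini extended helicity to exact $C^0$ Hamiltonian structures on closed three-manifolds, with values in the abelianization of the group of area-preserving homeomorphisms of the disc. Their theorem settles Arnold's question on the topological invariance of helicity for flows without rest points. We give a short proof of this theorem in full generality.

We cut the manifold along finitely many transverse discs and compare the ways of smoothing what remains. The main tool is an extension property for smoothings of a surface, which follows directly from the Oxtoby--Ulam theorem. The naturality of the extended Calabi homomorphism, previously an ingredient of the proof, becomes a consequence of it.
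\end{abstract}

\tableofcontents

\section{Introduction}

Helicity measures the average linking of the flow lines of a divergence-free vector field on a three-manifold, and it is conserved by the motion of ideal fluids and plasmas. Edtmair and Seyfaddini \cite{ES} recently extended it to the topological category. The purpose of this article is to give a short proof of their main theorem.

\subsection{Arnold's questions}

Suppose that a vector field $X$ on a closed $3$-manifold $Y$ preserves a volume form $\mu$. It is called \emph{exact} if $\omega=\iota_X\mu$ has a primitive $\lambda$, and its \emph{helicity} is then
\[
\cH(\omega)=\int_Y\lambda\wedge\omega .
\]
Arnold \cite{Arnold} asked whether this number is unchanged when the flow is conjugated by a volume-preserving homeomorphism, and whether it makes sense for flows that are merely continuous. Special cases were treated by Gambaudo--Ghys \cite{GG} and M\"uller--Spaeth \cite{MS}. The work \cite{ES} covers flows without rest points. Its main theorem concerns the measured foliation traced out by such a flow.

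\subsection{Hamiltonian structures and plugs}

We recall the setting of \cite{ES}. A \emph{smooth Hamiltonian structure} on an oriented $3$-manifold is a closed, nowhere vanishing $2$-form. In suitable local coordinates $(t,z)\in\R\times\R^2$ it is the area form of the $z$-plane. A \emph{$C^0$ Hamiltonian structure} $\Omega$ on an oriented topological $3$-manifold $Y$ is a maximal atlas whose transition maps locally have the form
\[
(t,z)\longmapsto(*,a(z)),\qquad a \text{ an area-preserving topological embedding.}
\]
The lines $z=\mathrm{const}$ fit together into the oriented \emph{leaves} of $\Omega$. An \emph{isomorphism} is a homeomorphism which has the above form in charts. A \emph{flow box} is an isomorphism $\alpha$ from a product $I\times\Sigma$ onto an open subset of $Y$, where $I$ is an open interval and $\Sigma$ is a surface with an area measure.

Let $G(\Sigma)$ be the group of compactly supported area-preserving homeomorphisms of $\Sigma$. Suppose that $\Sigma$ is smooth, has an area form $\omega_\Sigma$, and is \emph{open}, meaning that no component is compact. The group $\bHam(\Sigma)\subset G(\Sigma)$ of Hamiltonian homeomorphisms is the kernel of Fathi's mass flow homomorphism \cite{Fathi}. Equivalently, it is the $C^0$ closure of the group $\Ham(\Sigma)$ of compactly supported Hamiltonian diffeomorphisms; see \cite[\S2.3]{CHMSS1}.

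A \emph{plug} $\cP=(\Sigma,\alpha,\varphi^t)$ consists of such a surface, a flow box $\alpha:(-1,1)\times\Sigma\to Y$, and a compactly supported isotopy $(\varphi^t)_{t\in[-1,1]}$ in $\bHam(\Sigma)$ which equals the identity near $t=-1$ and $\varphi^1$ near $t=1$. (The parameter interval in \cite{ES} is $[0,1]$.) The structure $\Omega\#\cP$ agrees with $\Omega$ outside the image of $\alpha$, and has
\[
(t,z)\longmapsto\alpha(t,\varphi^t(z))
\]
as a flow box. On a closed manifold, $\Omega$ is called \emph{exact} if $\Omega=\omega\#\cP$ for a plug $\cP$ and an exact Hamiltonian structure $\omega$ which is smooth for some smooth structure on $Y$. This is the vanishing of the flux of \cite[\S7.1]{ES}, which is defined to be $[\omega]$. We will reprove that every $\Omega$ can be written as $\omega\#\cP$ with $\omega$ smooth, and that the exactness of $\omega$ depends only on $\Omega$.

\subsection{Main result}

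Let $\D$ be the open unit disc, and let $\cR=G(\D)^{\ab}$, written additively. The Calabi invariant of the diffeomorphism $g$ generated by a compactly supported Hamiltonian $H$ is $\Cal(g)=2\int H\,dt\wedge\omega_\Sigma$, with the sign convention $\iota_{X_{H_t}}\omega_\Sigma=dH_t$. By Theorem \ref{thm:calabi-known} below, the rule $\Cal(g)\mapsto[g]$, for $g\in\Ham(\D)$, is a well-defined injective homomorphism $\R\to\cR$. We use it to regard $\R$ as a subgroup of $\cR$.

The first theorem provides the Calabi homomorphism which appears in the second. They are Theorems 1.4 and 1.5 of \cite{ES}, and we prove both.

\begin{thm}\label{thm:calabi}
For every open surface $\Sigma$ with an area form there is a unique homomorphism $\bCal_\Sigma:\bHam(\Sigma)\to\cR$ such that
\[
\bCal_\Sigma(g)=[\iota g\iota^{-1}]
\]
whenever $D\subset\Sigma$ is a disc, $g\in G(D)$, and $\iota:D\to\D$ is an area-preserving embedding. These homomorphisms are natural under area-preserving topological embeddings. If $\Sigma$ is connected and non-empty, then $\bCal_\Sigma$ induces an isomorphism $\bHam(\Sigma)^{\ab}\cong\cR$.
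\end{thm}

\begin{thm}\label{thm:main}
On exact $C^0$ Hamiltonian structures on closed oriented topological $3$-manifolds, exactly one $\cR$-valued function $\bH$ has the following properties.
\begin{enumerate}
\item Extension: $\bH(\omega)=\cH(\omega)$ if $\omega$ is smooth.
\item Invariance: $\bH(f^*\Omega)=\bH(\Omega)$ for every orientation-preserving homeomorphism $f$.
\item Calabi compatibility: $\bH(\Omega\#\cP)=\bH(\Omega)+\bCal_\Sigma(\varphi^1)$ for every plug $\cP=(\Sigma,\alpha,\varphi^t)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:arnold}
If the flows of two smooth, exact, nowhere vanishing vector fields are conjugate by a volume- and orientation-preserving homeomorphism, then the two fields have the same helicity.
\end{cor}

We do not revisit the translation of Theorem \ref{thm:main} into the language of continuous flows, which is the subject of \cite[\S8]{ES}.

\subsection{The argument and its relation to earlier work}

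Choose a finite union $T$ of transverse discs which cuts every leaf into bounded arcs. The complement of $T$ can be smoothed in the transverse direction, and the smoothings on the two sides of $T$ differ by some $\varphi\in G(T)$. Cutting along $T$ and regluing by $\varphi$ produces a smoothable structure $\Omega_\varphi$. We set
\[
\bH(\Omega)=\cH(\Omega_\varphi)-\bCal_T(\varphi).
\]
Any two smoothings of $Y\setminus T$ are joined by a finite sequence of changes, each confined to one flow box. Such a change modifies $\varphi$ by a homeomorphism at one end of a tube of leaves and by its inverse at the other end, so it does not affect the formula. Two choices of $T$ are compared through a third which is disjoint from both.

The idea of smoothing away from a transversal and correcting by a plug comes from \cite[\S6.1]{ES}, and cancelling pairs of plugs appear in \cite[\S6.2]{ES}. The relation between helicity and the Calabi invariant is due to Gambaudo and Ghys \cite{GG}. As in \cite{ES}, the injectivity of $\R\to\cR$ is taken from Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CHMSS2}. Combining the Schoenflies and Oxtoby--Ulam theorems to extend area-preserving maps is a standard device; see \cite{Fathi,LeRoux}.

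The proof in \cite{ES} has three main parts: an induction on fragmentations, which gives Theorem \ref{thm:calabi} (\S3); the smoothing of a structure by means of a non-Hausdorff leaf space (\S6.1); and the smoothing of an isomorphism, which involves rearranging flow boxes and sliding plugs off one another (\S6.2). These rest on a relative approximation theorem for area-preserving homeomorphisms and on fragmentation with $C^0$ control \cite[\S2.1]{ES}. Here a single extension statement, Proposition \ref{prop:extension}, replaces the last two parts, and Theorem \ref{thm:calabi} follows from the three-dimensional construction. Neither relative approximation nor controlled fragmentation is needed. No result of \cite{ES} is used.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} contains the facts about surfaces that we need. In Section \ref{sec:transverse} we define helicity for transversely smooth structures and introduce regluing. Section \ref{sec:off} proves the extension statement. In Section \ref{sec:helicity} we construct $\bH$ and deduce the results above.

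\medskip
\noindent\textbf{Convention:} Manifolds are oriented, and homeomorphisms and open embeddings preserve orientation. From now on $Y$ is closed. We put $\cH(\omega)=\infty$ when the smooth structure $\omega$ is not exact, and $\infty+r=\infty$ for $r\in\cR$.

\section{Preliminaries}\label{sec:prelim}

In this section, we list the results that we quote and prove two lemmas about discs. A \emph{disc} is a topological surface with a measure which admits an area-preserving homeomorphism to a round open disc in $\R^2$. It is \emph{small} if its area is at most that of $\D$. By the Alexander trick, every element of the group $G(D)$ of a disc is isotopic to the identity in $G(D)$.

\subsection{Quoted results}

We use the Schoenflies theorem, the smoothing and classification of surfaces, Moser's theorem on area forms \cite{Moser}, and the following three statements.

\begin{thm}[Oxtoby--Ulam \cite{OU}; see also \cite{Fathi}]\label{thm:OU}
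Let $M$ be a compact connected manifold. Consider two finite Borel measures on $M$ of equal mass which have no atoms, have full support, and vanish on $\partial M$. Then a homeomorphism of $M$ fixing $\partial M$ pointwise carries one to the other.
\end{thm}

\begin{thm}\label{thm:calabi-known}
Let $D\subset\R^2$ be a round open disc. Every diffeomorphism in $G(D)$ is Hamiltonian \cite{Smale,Moser}. The homomorphism $\Cal:\Ham(D)\to\R$ is onto, and its kernel is the commutator subgroup \cite{Banyaga}. It extends to a homomorphism $G(D)\to\R$ \cite[\S1.3]{CHMSS2}.
\end{thm}

\begin{thm}[Fathi {\cite[\S6 and Appendix A.6]{Fathi}}]\label{thm:fathi}
Let $\Sigma$ be an open surface with an area form. The group $\bHam(\Sigma)$ contains $G(D)$ for every disc $D\subset\Sigma$. Given any cover of $\Sigma$ by discs, it is generated by the groups $G(D)$ with $D$ in the cover.
\end{thm}

Theorem \ref{thm:fathi} enters only in Section \ref{sec:proofs}, in passing from discs to general surfaces.

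\subsection{The Calabi invariant of a small disc}

\begin{lem}\label{lem:c}
Let $D$ be a small disc and $g\in G(D)$. The class $c(g)=[\iota g\iota^{-1}]\in\cR$ does not depend on the area-preserving embedding $\iota:D\to\D$.
\end{lem}

\begin{proof}
Let $\iota'$ be a second embedding. View $D$ as a round disc, and take a closed round disc $\Delta\subset D$ containing $\supp g$. Choose a closed round disc $\Delta_1\subset\D$ whose interior contains $\iota(\Delta)\cup\iota'(\Delta)$. By the Schoenflies theorem, $\iota'\iota^{-1}|_{\iota(\Delta)}$ extends to a homeomorphism $f$ of $\Delta_1$ fixing the boundary. It maps the annulus $\Delta_1\setminus\iota(\Int\Delta)$ to an annulus of the same area, and the boundaries of both have measure zero. By Theorem \ref{thm:OU}, we can correct $f$ in the interior of this annulus so that it preserves area. Extended by the identity, $f\in G(\D)$ conjugates $\iota g\iota^{-1}$ to $\iota'g\iota'^{-1}$.
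\end{proof}

Thus $c:G(D)\to\cR$ is a homomorphism which is natural under area-preserving embeddings of small discs. On a finite disjoint union of small discs we define $c$ by summing over the components.

\subsection{Smoothings of a disc}

A \emph{smoothing} of an open subset of a disc is a smooth structure for which the measure is given by a smooth area form. Smoothings form a sheaf. A \emph{smoothing along} an arbitrary subset $A$ is a section of this sheaf over $A$, that is, a family of germs at the points of $A$ which is locally induced by a single smoothing.

We need three general facts about sheaves. Two sections agree on a relatively open set. Sections over finitely many relatively closed sets glue if they agree on the intersections. A section over a compact subset of a manifold extends to a neighborhood \cite[II.3.3]{Godement}.

\begin{lem}\label{lem:disc}
Let $E$ be a disc.
\begin{enumerate}
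\item[(i)] Every smoothing along a compact set $C\subset E$ extends to a smoothing of $E$.
\item[(ii)] If two smoothings $\sigma,\sigma'$ of $E$ agree outside a compact set, then $g_*\sigma=\sigma'$ for some $g\in G(E)$.
\item[(iii)] If $E$ is small and $g\in G(E)$ preserves a smoothing $\sigma$, then $g$ is a Hamiltonian diffeomorphism of $(E,\sigma)$, and $c(g)$ is its Calabi invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Regard $E$ as a round disc in the interior of a closed round disc $\Delta$. The given section comes from a smoothing $\sigma$ of a neighborhood of $C$. In this neighborhood choose a compact $\sigma$-smooth subsurface $N$ with $C\subset\Int N$. Give the compact surface $M=\Delta\setminus\Int N$ any smooth structure. Every homeomorphism of a circle is isotopic to a diffeomorphism, so we can alter this structure in a collar to make it agree with that of $N$ on $\partial N$. Gluing $M$ to $N$ gives a smooth structure on $\Delta$ which extends that of $N$.

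For this structure, extend the area form of $N$ to an area form $\omega'$ which gives each component of $M$ its Lebesgue area. Since $\partial M$ has Lebesgue measure zero, Theorem \ref{thm:OU}, applied to each component of $M$, yields a homeomorphism of $\Delta$ which fixes $N$ pointwise and carries Lebesgue measure to $\omega'$. The pullback of the smooth structure by this homeomorphism restricts to the required smoothing of $E$.

(ii) Since $(E,\sigma)$ is diffeomorphic to the plane, the compact set lies in the interior of a $\sigma$-smooth closed disc $\Delta$. Then $(\Delta,\sigma')$ is also a smooth closed disc. By connectedness of $\operatorname{Diff}^+(S^1)$ and uniqueness of collars, there is a diffeomorphism $(\Delta,\sigma)\to(\Delta,\sigma')$ equal to the identity near $\partial\Delta$. The two area forms have the same integral and agree near $\partial\Delta$, so Moser's theorem makes this diffeomorphism area-preserving without changing it near $\partial\Delta$. Extend it by the identity.

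(iii) Take a $\sigma$-smooth closed disc $\Delta$ whose interior contains $\supp g$. By Moser's theorem, an area-preserving diffeomorphism identifies $\Int\Delta$ with a round disc in $\D$. Now apply Theorem \ref{thm:calabi-known} and Lemma \ref{lem:c}.
\end{proof}

\section{Transversely smooth structures}\label{sec:transverse}

In this section, we show that smoothness in the transverse direction is enough to define helicity, and we compute the effect of regluing by a diffeomorphism.

\subsection{Transverse smoothings}

In each flow box $I\times\Sigma$ of $(Y,\Omega)$, pull back the sheaf of smoothings from $\Sigma$. The transition maps identify these pullbacks, so they define a sheaf on $Y$. We call its sections over a subset $A\subset Y$ the \emph{transverse smoothings} of $A$. For any $Q\subset\Sigma$, a transverse smoothing of $I\times Q$ is the same thing as a smoothing along $Q$. A smooth Hamiltonian structure induces a transverse smoothing of $Y$.

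\begin{prop}\label{prop:transverse}
Let $\sigma$ be a transverse smoothing of all of $(Y,\Omega)$.
\begin{enumerate}
\item[(i)] There are a smooth structure on $Y$ and a smooth Hamiltonian structure $\omega$ which induces $\Omega$ and $\sigma$. Given a flow box $\alpha:(-1,1)\times\Sigma\to Y$ and a compact set $K\subset\Sigma$, we can arrange that $\alpha$ is a smooth embedding near $\{0\}\times K$, where $\Sigma$ has the smoothing given by $\sigma$.
\item[(ii)] The value $\cH(\omega)\in\R\cup\{\infty\}$ depends only on $(\Omega,\sigma)$.
\end{enumerate}
\end{prop}

We denote this value by $\cH(\Omega,\sigma)$. It is invariant under isomorphisms of pairs, since these transport the smooth structures in (i).

\begin{proof}
(i) Call a function \emph{basic} if it is locally a $\sigma$-smooth function of the transverse coordinate $z$. Let $\mathcal F$ be the sheaf on $Y$ of continuous functions modulo basic functions. In a flow box consider a function $\beta(t)\chi(z)$, where $\beta$ is smooth, $\chi$ is $\sigma$-smooth, and $\beta'$ and $\chi$ are non-negative and compactly supported. This function is basic outside the compact set $\supp\beta'\times\supp\chi$. Its class therefore extends by zero to a global section of $\mathcal F$, which we call a \emph{step}. The local representatives of a step are non-decreasing along the leaves, and strictly increasing where $\beta'\chi>0$.

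Cover $Y$ by finitely many of the sets $\{\beta'\chi>0\}$ and add up the corresponding steps. Each local representative $s$ of the sum is strictly increasing along the leaves. If $z$ is a $\sigma$-smooth area-preserving transverse coordinate, then $(s,z)$ is locally injective, and hence locally a chart of $\Omega$. The transition maps between these charts locally have the form $(s,z)\mapsto(s+u(z),a(z))$ with $u$ and $a$ smooth. So the charts define a smooth structure, and the area forms of the $z$-planes glue to the required $\omega$.

For the last assertion, take the first step in the box $\alpha$, with $\beta(t)=t$ near $0$ and $\chi=1$ near $K$. Choose the other steps with supports disjoint from $\alpha(\{0\}\times K)$. Near this set we may then take $s=t$.

(ii) Let $(Y_1,\omega_1)$ and $(Y_2,\omega_2)$ be two choices, with the same underlying space $Y$. Let $\theta^t$ be the flow of a smooth nowhere vanishing vector field on $Y_2$ which spans $\ker\omega_2$. It preserves $\omega_2$. For a continuous function $u$ on an open subset of $Y_1$, define a map to $Y_2$ by
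\[
f_u(x)=\theta^{u(x)}(x).
\]
Use charts $(t,z)$ on $Y_2$ in which $\theta$ translates $t$ and $\omega_2$ is the area form of the $z$-plane. Because both choices induce $\sigma$, the $z$-component of $f_u$ is always smooth, and it pulls the area form back to $\omega_1$. This has three consequences.
\begin{itemize}
\item If $f_u$ is smooth, then $f_u^*\omega_2=\omega_1$.
\item Near each point there is a $u$ for which $f_u$ is smooth, namely $u=-t$.
\item If $f_u$ is smooth, then $f_{u+v}$ is smooth if and only if $v$ is. Indeed, near a point $x_0$, the map $f_{u+v}$ is obtained from the smooth map $\theta^{v(x_0)}\circ f_u$ by adding $v-v(x_0)$ to its $t$-component.
\end{itemize}
Cover $Y_1$ by the domains of functions $u_i$ with $f_{u_i}$ smooth, and let $\rho_i$ be a subordinate smooth partition of unity. The differences $u_i-u_j$ are smooth. So for $u=\sum\rho_iu_i$, each $u-u_j$ is smooth, and $f_u:Y_1\to Y_2$ is a smooth map with $f_u^*\omega_2=\omega_1$. It is homotopic to the identity through the maps $f_{ru}$, $r\in[0,1]$. Hence $[\omega_1]=[\omega_2]$, and if $\omega_2=d\lambda$ then $\cH(\omega_1)=\int f_u^*(\lambda\wedge\omega_2)=\cH(\omega_2)$.
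\end{proof}

\subsection{Regluing}

Let $\alpha:(-1,1)\times\Sigma\to Y$ be a flow box, and let $\varphi$ be isotopic to the identity in $G(\Sigma)$. Cut $Y$ along $\alpha(\{0\}\times\Sigma)$, and glue the lower side at $z$ to the upper side at $\varphi(z)$. Formally, put
\[
\alpha_\varphi(t,z)=\begin{cases}\alpha(t,z)& t\le0,\\ \alpha(t,\varphi(z))& t>0.\end{cases}
\]
The map $\alpha_\varphi$ and the flow boxes of $\Omega$ which avoid $\alpha(\{0\}\times\supp\varphi)$ define a new topology and a new $C^0$ Hamiltonian structure $\Omega_\varphi$ on the set $Y$. Restricting $\alpha$ to a smaller box around $\{0\}\times\supp\varphi$ does not change the result. If a second regluing is performed in the box $\alpha_\varphi$, then
\begin{equation}\label{eq:compose}
(\Omega_\varphi)_\psi=\Omega_{\varphi\psi}.
\end{equation}
Suppose that $\cP=(\Sigma,\alpha,\varphi^t)$ is a plug with $\varphi^1=\varphi$. The map $\alpha_\varphi(t,z)\mapsto\alpha(t,\varphi^t(z))$ is the identity outside a compact subset of the box. It therefore extends by the identity to an isomorphism
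\begin{equation}\label{eq:plug}
\Omega_\varphi\cong\Omega\#\cP .
\end{equation}
In particular, $\Omega_\varphi$ again lives on a closed manifold.

The next lemma is the formula of Gambaudo and Ghys \cite{GG}; the computation at the end of its proof also appears in \cite[\S4.3]{ES}.

\begin{lem}\label{lem:GG}
Let $\sigma$ be a transverse smoothing of $(Y,\Omega)$, and let $\alpha$ be a flow box whose base $\Sigma$ is a finite disjoint union of small discs. Suppose that $\psi\in G(\Sigma)$ preserves the smoothing of $\Sigma$ given by $\sigma$. Then $\sigma$ extends across the cut to a transverse smoothing of $\Omega_\psi$, and
\[
\cH(\Omega_\psi,\sigma)=\cH(\Omega,\sigma)+c(\psi).
\]
\end{lem}

\begin{proof}
In the box $\alpha_\psi$ the two halves induce the same smoothing of $\Sigma$, which gives the extension. By Lemma \ref{lem:disc}(iii), $\psi$ is generated by a Hamiltonian $H$ supported in a compact set $K\subset\Sigma$. Choose $\omega$ as in Proposition \ref{prop:transverse}(i). Reparametrize time so that $H$ is supported in the neighborhood of $\{0\}\times K$ on which $\alpha$ is smooth. For the plug $\cP$ given by the flow of $H$, the isomorphism \eqref{eq:plug} respects the transverse smoothings, and $\omega\#\cP=\omega+d\eta$ with $\eta=\alpha_*(H\,dt)$. This form is exact if and only if $\omega$ is. If $\omega=d\lambda$, then Stokes' theorem and $\eta\wedge d\eta=0$ give
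\[
\int_Y(\lambda+\eta)\wedge(\omega+d\eta)=\cH(\omega)+2\int_Y\eta\wedge\omega=\cH(\omega)+c(\psi).\qedhere
\]
\end{proof}

\section{Smoothings off a transversal}\label{sec:off}

In this section, we prove that transverse smoothings can be extended freely once the leaves have been cut into bounded arcs.

\subsection{Transversals}

\begin{definition}
Let $\alpha:(-1,1)\times\hT\to Y$ be a flow box, where $\hT$ is a finite disjoint union of small round discs. Identify $\hT$ with $\alpha(\{0\}\times\hT)$. Replacing each disc by a strictly smaller concentric open disc gives a set $T\subset\hT$, which we call a \emph{transversal}. It is \emph{complete} if every point of $Y$ is an interior point of an embedded leaf arc with both endpoints on $T$. A \emph{$T$-smoothing} is a transverse smoothing of $Y\setminus T$.
\end{definition}

Two transversals are \emph{disjoint} if their closures are. In that case, after shrinking their flow boxes, their union is a transversal. The next lemma is proved by the argument of \cite[Lemma 6.6]{ES}.

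\begin{lem}\label{lem:complete}
Given finitely many transversals, there is a complete transversal disjoint from all of them.
\end{lem}

\begin{proof}
Cover $Y$ by finitely many sets $b_i((-1,1)\times Q_i)$, where $b_i:(-2,2)\times E_i\to Y$ is a flow box, $E_i$ is a round disc, and $Q_i\subset E_i$ is compact. We treat these boxes in turn. Let $F$ be the union of the closures of the given transversals and of the discs chosen so far. It is compact and meets every compact leaf arc in a finite set.

For each $z\in Q_i$ we can therefore find $t\in(1,2)$ and a small round disc $D\Subset E_i$ around $z$ such that $b_i(\{t\}\times\overline D)$ misses $F$. Finitely many of these discs cover $Q_i$, and we perturb their heights $t$ to make them distinct. Do the same with heights in $(-2,-1)$.

At the end, the chosen discs have pairwise disjoint closures, so they can be thickened to disjoint flow boxes. They form a transversal, which is complete because every point of $b_i((-1,1)\times Q_i)$ lies between two of its discs in the box $b_i$.
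\end{proof}

\subsection{The extension property}

Fix a complete transversal $T$ and put $Z=Y\setminus T$. A subset of $Z$ is \emph{saturated} if it contains every leaf arc in $Z$ that it meets.

\begin{definition}
A \emph{long box} is a flow box $b:I\times E\to Y$, where $E$ is a small disc and $I\supset[0,m]$ for an integer $m\ge1$, with the following properties.
\begin{enumerate}
\item The \emph{slices} $S_j=b(\{j\}\times E)$, $0\le j\le m$, lie in $\hT$, and $S_0,S_m\subset T$.
\item The \emph{floors} $b((j-1,j)\times E)$, $1\le j\le m$, are disjoint from $T$.
\end{enumerate}
For $Q\subset E$ we write $B(Q)=b([0,m]\times Q)\cap Z$.
\end{definition}

The slices are pairwise disjoint open subsets of $\hT$. Since $S_0,S_m\subset T$, the set $B(Q)$ is saturated, and it is open in $Z$ if $Q$ is open. It is closed in $Z$ if $Q$ is compact.

\begin{lem}\label{lem:cover}
There are long boxes $b_1,\dots,b_n$ and compact subsets $Q_k$ of their bases such that $Z=B_1(Q_1)\cup\dots\cup B_n(Q_n)$.
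\end{lem}

\begin{proof}
By compactness, it suffices to show that every $p\in Y$ lies in $b((0,m)\times E)$ for some long box $b$. Take an embedded leaf arc $\gamma$ with $p$ in its interior and endpoints on $T$. It meets $\overline T$ in finitely many points $x_0,\dots,x_m$, listed in order along the leaf.

Prolong $\gamma$ slightly and divide it into subarcs, each inside a chart, with the $x_j$ among the division points. At each division point choose a local transverse disc, using $\hT$ at the $x_j$. In a chart, two consecutive discs are graphs of continuous functions of $z$, so the region between them is a product. Stringing these products together gives a local isomorphism $b:I\times E\to Y$ with core the prolonged arc and with $x_j\in S_j\subset\hT$. It is injective on the core, hence injective once $E$ is small enough.

The compact set $\overline T\setminus\bigcup_jS_j$ misses $\gamma$, and $x_0,x_m\in T$. So shrinking $E$ once more makes $b$ a long box.
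\end{proof}

\begin{prop}\label{prop:extension}
Let $C\subset Z$ be saturated and closed in $Z$. Every transverse smoothing of $C$ extends to a $T$-smoothing. In particular, $T$-smoothings exist.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cover} and induction, it suffices to extend to $C\cup B(Q)$ for one long box $b$ and one compact $Q\subset E$. Both sets are closed in $Z$, so we need only extend from $C\cap B(Q)$ to $B(Q)$.

Put $N_j=\{z\in Q: b(j,z)\notin T\}$, a compact set. Restricting to the floors identifies the transverse smoothings of $B(Q)$ with the sequences $s_1,\dots,s_m$ of smoothings along $Q$ such that
\[
s_j=s_{j+1}\quad\text{on }N_j\qquad(1\le j<m).
\]
Since $C$ is closed and saturated, it meets the $j$-th floor of $B(Q)$ in $b((j-1,j)\times C_j)$ for a compact set $C_j\subset Q$, and $C_j\cap N_j=C_{j+1}\cap N_j$. The given section prescribes $s_j$ on $C_j$, and the prescribed values of $s_j$ and $s_{j+1}$ agree on $C_j\cap N_j$.

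Extend $s_1$ to $Q$ by Lemma \ref{lem:disc}(i). Suppose that $s_j$ has been extended. On $N_j\cap C_{j+1}$ it agrees with the prescribed $s_{j+1}$. So $s_j|_{N_j}$ and $s_{j+1}|_{C_{j+1}}$ glue to a smoothing along the compact set $N_j\cup C_{j+1}$. Extend this to $Q$ by Lemma \ref{lem:disc}(i), call the result $s_{j+1}$, and continue.
\end{proof}

\section{Helicity of \texorpdfstring{$C^0$}{C0} Hamiltonian structures}\label{sec:helicity}

In this section, we define $\bH(\Omega)\in\cR\cup\{\infty\}$ for every $\Omega$, exact or not, and prove the results stated in the introduction.

\subsection{The definition}

Let $T$ be a transversal, not necessarily complete, with flow box $\alpha$, and let $\sigma$ be a $T$-smoothing. On the halves $t<0$ and $t>0$ of the box, $\sigma$ gives smoothings $\sigma^-$ and $\sigma^+$ of $\hT$. They agree on an open set containing $\hT\setminus T$, and hence outside a compact subset of $T$.

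We say that $\varphi\in G(\hT)$ \emph{matches} $\sigma$ if $\varphi_*\sigma^-=\sigma^+$. By Lemma \ref{lem:disc}(ii), some $\varphi\in G(T)$ does. If $\varphi$ matches $\sigma$, then both halves of the box $\alpha_\varphi$ induce the smoothing $\sigma^-$. So $\sigma$ extends across the cut to a transverse smoothing of $\Omega_\varphi$, and we can set
\begin{equation}\label{eq:h}
h(\sigma)=\cH(\Omega_\varphi,\sigma)-c(\varphi).
\end{equation}

\begin{prop}\label{prop:independence}
The value \eqref{eq:h} does not depend on $\varphi$, $\sigma$ or $T$.
\end{prop}

\begin{proof}
\emph{Step 1 (independence of $\varphi$):} If $\varphi'$ also matches $\sigma$, then $\psi=\varphi^{-1}\varphi'$ preserves $\sigma^-$, and $\Omega_{\varphi'}=(\Omega_\varphi)_\psi$ by \eqref{eq:compose}. Lemma \ref{lem:GG} gives $\cH(\Omega_{\varphi'},\sigma)=\cH(\Omega_\varphi,\sigma)+c(\varphi')-c(\varphi)$. Since we may take $\varphi\in G(T)$, shrinking the flow box of $T$ does not change $h(\sigma)$ either.

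\smallskip
\emph{Step 2 (a change in one long box):} Let $T$ be complete. Suppose that two $T$-smoothings $\sigma,\tau$ agree outside $B(Q)$, for a long box $b$ and a compact set $Q\subset E$. We show that $h(\sigma)=h(\tau)$.

On the $j$-th floor, $\sigma$ and $\tau$ give smoothings of $E$ which agree outside $Q$. By Lemma \ref{lem:disc}(ii), some $g_j\in G(E)$ carries the first to the second. Define a bijection $F$ of the set $Y$ by
\[
F(b(t,z))=b(t,g_j(z))\qquad\text{for } j-1<t\le j,\quad 1\le j\le m,
\]
and by the identity elsewhere. Let $g^-\in G(\hT)$ act as $g_j$ on the slice $S_j$, and let $g^+\in G(\hT)$ act as $g_j$ on the slice $S_{j-1}$, for $1\le j\le m$. Both are the identity elsewhere. By Lemma \ref{lem:c},
\[
c(g^-)=c(g_1)+\dots+c(g_m)=c(g^+).
\]
Choose $\varphi\in G(T)$ matching $\sigma$, and put $\varphi'=g^+\varphi\,(g^-)^{-1}$. Then $c(\varphi')=c(\varphi)$. It remains to check that $\varphi'$ matches $\tau$ and that $F$ is an isomorphism $(\Omega_\varphi,\sigma)\to(\Omega_{\varphi'},\tau)$.

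The set $U=T\cup S_0\cup\dots\cup S_m$ is open in $\hT$ and is preserved by $F$. The maps $\varphi$, $g^\pm$ and $\varphi'$ are compactly supported in $U$. A point of $U$ either lies on a slice, or has a neighborhood on which $F$ is the identity and $\sigma=\tau$. Hence $\tau^\pm=(g^\pm)_*\sigma^\pm$ on $U$, and so $\varphi'_*\tau^-=\tau^+$ on $U$. The same equality holds on $\hT\setminus U$, where $\tau^-=\tau^+$. Thus $\varphi'$ matches $\tau$.

Near a point of $Y\setminus U$ nothing is reglued, and $F$ is either the identity or given by a single $g_j$. So there it is a local isomorphism carrying $\sigma$ to $\tau$. Near a point of $U$ we have
\[
F(\alpha(t,z))=\begin{cases}\alpha(*,g^-(z))& t\le0,\\ \alpha(*,g^+(z))& t>0,\end{cases}
\]
where $*$ is continuous, is strictly increasing in $t$, and vanishes at $t=0$. Since $g^+\varphi=\varphi'g^-$, it follows that
\[
F(\alpha_\varphi(t,z))=\alpha_{\varphi'}(*,g^-(z))
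\]
for small $t$ of either sign, with $*$ having the same properties. As $g^-$ carries $\sigma^-$ to $\tau^-$ on $U$, this too is a local isomorphism of pairs. A bijective local isomorphism is an isomorphism, so $h(\sigma)=h(\tau)$.

\smallskip
\emph{Step 3 (independence of $\sigma$ for complete $T$):} Let $\sigma,\tau$ be any two $T$-smoothings. Take $b_k$ and $Q_k$ from Lemma \ref{lem:cover}, and let $O_k$ be a relatively compact open neighborhood of $Q_k$ in the base of $b_k$. Put $C_k=B_1(Q_1)\cup\dots\cup B_k(Q_k)$. We construct $T$-smoothings $\sigma=\sigma_0,\sigma_1,\dots,\sigma_n$ with $\sigma_k=\tau$ on $C_k$.

The sets $C_k$ and $Z\setminus B_k(O_k)$ are closed and saturated, and their intersection lies in $C_{k-1}$. So $\tau$ on the first set and $\sigma_{k-1}$ on the second glue to a transverse smoothing of their union. By Proposition \ref{prop:extension}, it extends to a $T$-smoothing $\sigma_k$. This agrees with $\sigma_{k-1}$ outside $B_k(\overline{O}_k)$, so $h(\sigma_k)=h(\sigma_{k-1})$ by Step 2. Finally, $\sigma_n=\tau$ because $C_n=Z$.

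\smallskip
\emph{Step 4 (independence of $T$):} Let $\sigma$ be a $T$-smoothing and $\sigma'$ a $T'$-smoothing, for arbitrary transversals $T,T'$. By Lemma \ref{lem:complete} and Proposition \ref{prop:extension}, there are a complete transversal $T''$ disjoint from both and a $T''$-smoothing $\sigma''$. Restricting $\sigma$ or $\sigma''$ to the complement of $T\cup T''$ does not change $h$, because a matching map can be extended by the identity on the added discs. As $T\cup T''$ is complete, Step 3 gives $h(\sigma)=h(\sigma'')$. In the same way, $h(\sigma')=h(\sigma'')$.
\end{proof}

We define $\bH(\Omega)$ to be this common value. An isomorphism transports all of the choices, so $\bH$ has the Invariance property. For a smooth structure we can take $T=\emptyset$, which gives the Extension property.

\begin{lem}\label{lem:reglue}
Let $\alpha:(-1,1)\times\Sigma\to Y$ be a flow box. Suppose that $\psi=g_1\cdots g_n$, where $g_i\in G(D_i)$ for small discs $D_i\subset\Sigma$. Then
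\[
\bH(\Omega_\psi)=\bH(\Omega)+c(g_1)+\dots+c(g_n).
\]
\end{lem}

\begin{proof}
By \eqref{eq:compose} and induction, we may assume that $n=1$ and $\Sigma=D_1$. A slightly smaller disc containing $\supp\psi$ is a transversal, and by Lemma \ref{lem:complete} it is a component of a complete transversal $T$. Choose a $T$-smoothing $\sigma$ and a matching $\varphi\in G(T)$.

Through the box $\alpha_\psi$, the set $T$ is also a transversal of $\Omega_\psi$. The two structures agree near $Y\setminus T$, so $\sigma$ is a $T$-smoothing of $\Omega_\psi$ as well. In the new box its one-sided smoothings are $\sigma^-$ and $\psi^{-1}_*\sigma^+$, so it is matched by $\psi^{-1}\varphi$. By \eqref{eq:compose},
\[
\bH(\Omega_\psi)=\cH(\Omega_\varphi,\sigma)-c(\psi^{-1}\varphi)=\bH(\Omega)+c(\psi).\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:calabi}]
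By Theorem \ref{thm:fathi}, every element of $\bHam(\Sigma)$ is a product $g_1\cdots g_n$ with $g_i\in G(D_i)$ and $D_i$ a small disc. We are forced to send it to $\sum c(g_i)$. This defines a homomorphism provided that the sum vanishes whenever the product is the identity.

Consider such a relation. After shrinking the $D_i$, they lie in the interior of a compact subsurface $N\subset\Sigma$, every component of which has boundary. Enlarge $N$ to a closed connected surface $N'$ and extend the area form to $\omega_{N'}$. Let $\pi:Y\to N'$ be a circle bundle with non-zero Euler class. Then $\omega=\pi^*\omega_{N'}$ is a smooth Hamiltonian structure, and it is exact by the Gysin sequence. The bundle is trivial over $N$, so it contains a flow box with base $\Int N$. Lemma \ref{lem:reglue} gives $\cH(\omega)=\cH(\omega)+\sum c(g_i)$. As $\cH(\omega)\neq\infty$, the sum vanishes. Thus $\bCal_\Sigma$ exists and is unique. Naturality holds on the generators, by Lemma \ref{lem:c}.

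Now let $\Sigma$ be connected, and fix a smoothly embedded small disc $D\subset\Sigma$. We claim that the map
\[
i:G(D)^{\ab}\longrightarrow\bHam(\Sigma)^{\ab}
\]
is bijective. Every point of $\Sigma$ has a disc neighborhood which a Hamiltonian diffeomorphism moves into $D$. So $i$ is onto, by Theorem \ref{thm:fathi}. The radius of $\D$ has played no role in this paper. Repeating the construction with $D$ in place of $\D$ therefore gives a homomorphism $\bHam(\Sigma)\to G(D)^{\ab}$ extending the quotient map of $G(D)$. This induces a left inverse of $i$, which proves the claim.

Applied to a copy of $D$ in $\D$, the claim says that $c:G(D)^{\ab}\to\cR$ is bijective. Since $\bCal_\Sigma\circ i=c$, the map induced by $\bCal_\Sigma$ is bijective too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extension and Invariance were established above. Let $\cP=(\Sigma,\alpha,\varphi^t)$ be a plug, and factor $\varphi^1$ by Theorem \ref{thm:fathi}. Then \eqref{eq:plug} and Lemma \ref{lem:reglue} give
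\[
\bH(\Omega\#\cP)=\bH(\Omega_{\varphi^1})=\bH(\Omega)+\bCal_\Sigma(\varphi^1).
\]
So all three properties hold for all structures, with values in $\cR\cup\{\infty\}$.

Next we write an arbitrary $\Omega$ as a smooth structure with a plug. Choose a complete transversal $T$ with flow box $\alpha$, a $T$-smoothing, and a matching map $\psi$. Let $\mathcal Q=(\hT,\alpha,\psi^t)$ be a plug with $\psi^1=\psi$. By \eqref{eq:plug} and Proposition \ref{prop:transverse}(i), the structure $\omega=\Omega\#\mathcal Q$ is smooth for some smooth structure on $Y$. Inserting the isotopy $(\psi^t)^{-1}$ into the flow box $(t,z)\mapsto\alpha(t,\psi^t(z))$ of $\omega$ recovers $\Omega$.

For every presentation $\Omega=\omega\#\cP$ with $\omega$ smooth and $\cP=(\Sigma,\alpha,\varphi^t)$, we have
\begin{equation}\label{eq:final}
\bH(\Omega)=\cH(\omega)+\bCal_\Sigma(\varphi^1).
\end{equation}
Hence $\omega$ is exact if and only if $\bH(\Omega)\neq\infty$. It follows that exactness is independent of the presentation, that it is preserved by isomorphisms and plugs, and that $\bH$ is $\cR$-valued on exact structures. Finally, any function with the three properties satisfies \eqref{eq:final} for exact $\Omega$, which proves uniqueness.
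\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arnold}]
In flow boxes parametrized by the two flows, each volume form is $dt\wedge\omega_i$, where $\omega_i$ is the corresponding Hamiltonian structure. The conjugacy locally has the form $(t,z)\mapsto(t+u(z),a(z))$. It preserves volume and orientation, so $a$ preserves area and orientation. It is therefore an isomorphism of $C^0$ Hamiltonian structures. By Theorem \ref{thm:main}, the two helicities have the same image in $\cR$, and $\R\to\cR$ is injective.
\end{proof}

\end{document}
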